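\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Sym}{Sym}

\title[Boundary components of Kleinian groups with torsion]
{The number of boundary components of a Kleinian group with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

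\begin{document}

\begin{abstract}
Let $\Gamma<\PSL(\CC)$ be a non-elementary discrete group with $N$
generators, whose conformal boundary has $K$ components. The bound
$K\le2(N-1)$ holds in the absence of torsion and has been conjectured
to hold in general. We show that it fails for every $N\ge3$. There are
convex cocompact groups with $K=3N-3$ for odd $N$, and with $K=3N-4$
for even $N$. We prove the corrected inequality $K\le2(N-1)+2e$, where
$e$ counts the singular edges of odd weight, and our examples attain
it. We also lower Ahlfors' general bound from $18(N-1)$ to $12(N-1)$,
and to $4(N-1)$ for groups with integral traces. The proofs use
order-two surgery, inverting half-turns, and Galois conjugation of
rotation angles.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

We ask how many Riemann surfaces can be represented by a Kleinian group
with a given number of generators. Let $\Gamma<\PSL(\CC)$ be discrete,
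non-elementary and generated by $N$ elements. Write $\Omega$ for its
domain of discontinuity and $K$ for the number of components of the
conformal boundary $\Omega/\Gamma$.

Bers \cite{Bers} proved that $\Omega/\Gamma$ has hyperbolic area at
most $4\pi(N-1)$. If $\Gamma$ is torsion-free, every component has area
at least $2\pi$, and hence
\begin{equation}\label{eq:classical}
 K\le2(N-1).
\end{equation}
Maximal cusps on the boundary of Schottky space give equality. With
torsion, a component can have area $\pi/21$, and the area theorem gives
only $K\le84(N-1)$. In 1968 Ahlfors \cite{Ahlfors68} improved this to
$K\le18(N-1)$. The classical conjecture is that \eqref{eq:classical}
holds for all groups. We disprove it and lower Ahlfors' constant.

\begin{theorem}[Main theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[(I)]
\item For every $N\ge3$ there is a convex cocompact Kleinian group of
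rank $N$ with
\[
 K=\begin{cases}3N-3&\text{if $N$ is odd},\\
 3N-4&\text{if $N$ is even}.\end{cases}
\]
Thus \eqref{eq:classical} fails for every $N\ge3$.
\item Every non-elementary Kleinian group with $N$ generators
satisfies $K\le12(N-1)$.
\end{enumerate}
\end{theorem}

The failure of \eqref{eq:classical} is a matter of parity. The singular
locus of $\HH^3/\Gamma$ consists of circles and a trivalent graph,
weighted by the local orders. Let $e$ be the number of edges of odd
weight, not counting circles. Let $v$ be the number of vertices with
local group $A_4$, $S_4$ or $A_5$.

\begin{theorem}[Parity correction]\label{thm:parity}
Every non-elementary Kleinian group with $N$ generators satisfies
\[
 K\le2(N-1)+2e.
\]
The groups in Theorem~\ref{thm:main}\textup{(I)} give equality, with
$e=\lfloor(N-1)/2\rfloor$.
\end{theorem}

\begin{theorem}\label{thm:special}
Let $\Gamma$ be a non-elementary Kleinian group with $N$ generators.
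\begin{enumerate}[(a)]
\item If $\Gamma$ contains no involution, then $K\le2(N-1)$.
\item If $\Gamma$ is conjugate into $\SL(R)/\{\pm I\}$ for a subring
$R\subset\CC$ not containing $1/2$, then
\[
 K+v\le4(N-1).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
A counterexample to \eqref{eq:classical} must therefore have both an
involution and an edge of odd weight. Part~(b) applies whenever all
traces are algebraic integers \cite[Lemma~5.2.4]{MR}, and it is an
equality for certain two-generator lattices. We do not determine the
largest value of $K$ for given $N$. Section~\ref{sec:limits} describes
what remains open.
\end{remark}

The order-two surgery behind Theorem~\ref{thm:parity} comes from the
classification, by Martin and Schillewaert
\cite{MS}, of Kleinian groups generated by two elliptics of even order.
Following Akiyoshi--Ohshika--Parker--Sakuma--Yoshida \cite{AOPSY}, they
keep the singular graph fixed and change its weights. Even weights are
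lowered to two, and mod-two homology is read from the even subgraph
\cite[Definition~3.5 and Lemma~5.3]{MS}. They also use an edge of odd
weight to force the half-turn inverting two generators into the group
itself \cite[Example~10.5]{MS}. We use the surgery for any number
of generators, and our examples use a similar, classical half-turn
argument. Their classification theorem is not needed.

The argument has three parts. First, Proposition~\ref{prop:rank} bounds
the Euler characteristic of the boundary of the graph complement in
terms of $N$, with a charge for each meridional relation. Order-two
surgery removes the charge on the even edges and gives
Theorem~\ref{thm:parity}. Second, each edge of weight three in our
examples absorbs a half-turn and saves one generator. Third, we change
the rotation angles by a Galois automorphism, or reduce them modulo
two, so that most meridians carry no charge. This gives
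Theorems~\ref{thm:main}(II) and~\ref{thm:special}.

Earlier upper bounds are of two kinds. Bers and Ahlfors use the
cohomology of $\Gamma$ with coefficients in the even symmetric powers
of $\CC^2$. Abikoff \cite{Abikoff}, Kulkarni--Shalen \cite{KS} and
Matsuzaki \cite{Matsuzaki} obtain sharp inequalities for torsion-free
groups from the topology of the quotient $3$-manifold. The dimension
count on surfaces used below is Weil's \cite{Weil}, and its use as an
obstruction to generation goes back to Scott \cite{Scott}. The saving
of one generator is the known fact that the Fuchsian group of signature
$(2,2,2,3)$ has rank two \cite{PRZ}. Boileau--Zieschang \cite{BZ} and
Schultens--Weidmann \cite{SW} used this phenomenon to separate rank
from Heegaard genus. Theorem~\ref{thm:special}(a) may be known to
experts. We have not traced the first statement of the conjecture, and
we know of no earlier counterexample or improvement of Ahlfors'
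constant.

Sections~\ref{sec:cores} and~\ref{sec:surgery} set up the weighted
graphs and prove the parity correction. Section~\ref{sec:examples}
constructs the examples, and Section~\ref{sec:angles} proves the
remaining upper bounds.

\section{Orbifold cores and weighted graphs}\label{sec:cores}

\subsection{Standing conventions}

Throughout, $\Gamma<\PSL(\CC)$ is discrete, non-elementary and
generated by $N\ge2$ elements. We use Ahlfors' finiteness theorem
\cite{Ahlfors64} and relative tameness for hyperbolic orbifolds
\cite[Theorem~5.1]{AOPSY} in the following form. The quotient
$\HH^3/\Gamma$ is the interior of a compact orientable $3$-orbifold
$M$, no boundary component of which is spherical or bad. There are
disjoint compact connected $2$-suborbifolds
\[
 S_1,\ldots,S_K\subset\partial M
\]
whose interiors are homeomorphic, as orbifolds, to the components of
$\Omega/\Gamma$. Each $S_j$ has negative orbifold Euler characteristic,
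and every curve of $\partial S_j$ represents a parabolic element.

A \emph{strand} is an edge or a circle of the singular locus of $M$.
A strand $\epsilon$ has a weight $n_\epsilon\ge2$ and a meridian
$\mu_\epsilon$, which acts on $\HH^3$ as a rotation through
$2\pi/n_\epsilon$. Let $X$ be the compact orientable $3$-manifold
obtained from $M$ by removing an open regular neighbourhood of the
singular locus. By van Kampen's theorem, as in \cite[Lemma~3.1]{MS},
\begin{equation}\label{eq:presentation}
 \Gamma=\pi_1(X)\big/\nc{\mu_\epsilon^{\,n_\epsilon}:
 \epsilon\text{ a strand}}.
\end{equation}
The manifold $X$ does not depend on the weights.

\subsection{The pieces of the boundary}

Choose one meridian circle on $\partial X$ for each strand. Cut
$\partial X$ along these circles and along the curves $\partial S_j$,
and call the resulting connected surfaces \emph{pieces}. A vertex gives
a pair of pants, and a singular circle gives an annulus. Every other
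piece is obtained from a component of $\partial M$ cut along
$\bigcup\partial S_j$ by removing discs about the cone points. Write
$S_j^\circ$ for the piece coming from $S_j$.

\begin{lemma}\label{lem:pieces}
Every piece has non-positive Euler characteristic. An annular piece
with a meridian in its boundary comes from a singular circle. If $S_j$
has cone points of orders $n_1,\ldots,n_k$ and $m=-\chi(S_j^\circ)$,
then
\begin{equation}\label{eq:hyperbolic}
 m\ge1,\qquad k\le m+2,\qquad \sum_{i=1}^k\frac1{n_i}<m.
\end{equation}
\end{lemma}

\begin{proof}
A piece violating either of the first two assertions comes from a
sphere with at most two cone points, or from a disc with at most one
cone point. The sphere would be a spherical or bad component of
$\partial M$. The boundary of the disc would have finite order in
$\Gamma$, whereas it is parabolic.

The orbifold Euler characteristic of $S_j$ is $-m+\sum1/n_i$. This
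gives the first and third inequalities. The second holds because
$S_j^\circ$ has at least $k$ boundary circles.
\end{proof}

\section{Cohomology and order-two surgery}\label{sec:surgery}

\subsection{A rank inequality}

Let $V$ be a representation of $\Gamma$ of finite dimension $d$ over a
field, and assume that $V$ is isomorphic to its dual. We regard $V$ as
a local system on $X$.

\begin{definition}\label{def:charge}
For a strand $\epsilon$ with meridian $\mu$ and weight $n$, put
$\nu_\epsilon=1+\mu+\cdots+\mu^{n-1}\in\operatorname{End}(V)$. The
strand is \emph{active} if $\nu_\epsilon\ne0$. Its \emph{charge}
$c_\epsilon$ is $\dim V^\mu$ if it is active, and zero otherwise. For a
piece $Z$, put
\[
 w(Z)=-d\,\chi(Z)-\sum c_\epsilon,
\]
where the sum has one term for each meridian circle in $\partial Z$.
\end{definition}

The image of $\nu_\epsilon$ lies in $V^\mu$, so a strand with
$V^\mu=0$ is inactive. In characteristic zero, $\nu_\epsilon/n$ is a
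projection onto $V^\mu$, and thus $c_\epsilon=\dim V^\mu$ for every
strand. Let $\mathcal C\subset\partial X$ be the union of the chosen
meridians of the active strands, and let $Y$ be $\partial X$ cut along
$\mathcal C$. Each component of $Y$ is a union of pieces.

\begin{proposition}\label{prop:rank}
If $Y_0$ is a nonempty union of components of $Y$, then
\[
 \sum_{Z\subset Y_0}w(Z)\le2d(N-1).
\]
\end{proposition}

\begin{proof}
All cohomology has coefficients in $V$. Put $H=H^1(\partial X)$. Let
$L\subset H$ be the image of $H^1(X)$, and let $H_{\mathcal C}$ be the
kernel of the restriction $H\to H^1(\mathcal C)$. Since $V$ is
self-dual, Poincar\'e--Lefschetz duality gives $\dim L=\frac12\dim H$.

Let $u$ be a cocycle on $\pi_1(X)$ whose class restricts into
$H_{\mathcal C}$. Then
$u(\mu_\epsilon^{n_\epsilon})=\nu_\epsilon u(\mu_\epsilon)=0$ for every
strand. This is clear for an inactive strand. For an active strand it
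holds because $u(\mu_\epsilon)\in(\mu_\epsilon-1)V$. The kernel of
$\pi_1(X)\to\Gamma$ acts trivially on $V$, so the restriction of $u$ to
it is an equivariant homomorphism. By \eqref{eq:presentation} this
restriction vanishes, and $u$ descends to $\Gamma$. Consequently
\begin{equation}\label{eq:lower}
 \dim H^1(\Gamma)\ge\dim(L\cap H_{\mathcal C})
 \ge\dim H_{\mathcal C}-\tfrac12\dim H.
\end{equation}

We next compute the right-hand side. Let $I$ be the kernel of
$H\to H^1(Y)$. It is the image of
$H^1(\partial X,Y)\cong H^0(\mathcal C)$, and the map
$H^0(\mathcal C)\to H$ is Poincar\'e dual to the restriction
$H\to H^1(\mathcal C)$. Hence $\dim I=\dim H-\dim H_{\mathcal C}$.
Also $I\subset H_{\mathcal C}$, because $\mathcal C$ is isotopic into
$Y$. The space $H_{\mathcal C}$ is the image of
$H^1(\partial X,\mathcal C)\cong H^1(Y,\partial Y)$. It follows that
$H_{\mathcal C}/I$ is isomorphic to
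\[
 P(Y)=\operatorname{im}\bigl(H^1(Y,\partial Y)\to H^1(Y)\bigr).
\]
Thus the right-hand side of \eqref{eq:lower} is $\frac12\dim P(Y)$.

Let $Y'$ be a component of $Y$, and put $h'=\dim H^0(Y')$. If $Y'$ has
boundary, duality gives
$\dim H^1(Y',\partial Y')=\dim H^1(Y')=-d\chi(Y')+h'$. The exact
sequence of the pair then gives
\[
 \dim P(Y')=-d\chi(Y')-\dim H^0(\partial Y')+2h'
 =\sum_{Z\subset Y'}w(Z)+2h'.
\]
The same formula holds if $Y'$ is closed, since then
$\dim H^2(Y')=h'$. Put $h=\dim V^\Gamma$, so that $h'\ge h$. The space
$P(Y)$ is the direct sum of the spaces $P(Y')$. Keeping only the
components in $Y_0$, of which there is at least one, we obtain
\[
 \dim H^1(\Gamma)\ge\frac12\sum_{Z\subset Y_0}w(Z)+h.
\]
A cocycle on $\Gamma$ is determined by its values on $N$ generators,
and the coboundaries form a space of dimension $d-h$. Hence
$\dim H^1(\Gamma)\le d(N-1)+h$, and the proposition follows.
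\end{proof}

\begin{corollary}\label{cor:rank}
Suppose that $c_\epsilon\le d/2$ for every strand. Then every set
$\mathcal Z$ of pieces satisfies
\[
 \sum_{Z\in\mathcal Z}w(Z)\le2d(N-1).
\]
\end{corollary}

\begin{proof}
Suppose that a piece $Z$ has $j$ boundary circles in $\mathcal C$ and
at least one other boundary circle. We claim that $w(Z)\ge0$. If $j=0$,
this follows from Lemma~\ref{lem:pieces}. If $j=1$, the same lemma
shows that $Z$ is not an annulus, so $w(Z)\ge d-d/2$. If $j\ge2$, then
$-\chi(Z)\ge j-1$ and $w(Z)\ge d(j-1)-jd/2\ge0$.

A closed piece has $w(Z)\ge0$ as well. Thus a piece with $w(Z)<0$ has
its whole boundary in $\mathcal C$, and is itself a component of $Y$.
Discard such pieces from $\mathcal Z$. If none remain, there is nothing
to prove. Otherwise apply Proposition~\ref{prop:rank} to the components
of $Y$ containing the remaining pieces. Every piece in those components
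has $w(Z)\ge0$.
\end{proof}

\subsection{Order-two surgery}

Lower every even weight to $2$ and erase every strand of odd weight.
By \eqref{eq:presentation}, this defines a quotient of $\Gamma$ through
which every homomorphism $\Gamma\to\FF_2$ factors. For the trivial
representation, the charges record exactly this surgery.

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:parity}]
We may assume that $K\ge1$. Take $V=\FF_2$ with the trivial action.
Then $\nu_\epsilon=n_\epsilon$, so the even strands are inactive and
the odd strands have charge $1$. Let $Y_0$ be the union of the
components of $Y$ containing some $S_j^\circ$. By
Lemma~\ref{lem:pieces}, $-\chi(Y_0)\ge K$. The piece of a singular
circle is not in $Y_0$, and an odd edge contributes at most two circles
to $\partial Y_0$. Proposition~\ref{prop:rank} gives
\[
 K-2e\le\sum_{Z\subset Y_0}w(Z)\le2(N-1).\qedhere
\]
\end{proof}

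\section{The examples}\label{sec:examples}

\subsection{The inverting half-turn}

The next lemma is classical \cite{PRZ}. Its proof is the index-two
argument of \cite[Example~10.5]{MS}.

\begin{lemma}\label{lem:halfturn}
Let $Q$ be generated by three involutions $h_1,h_2,h_3$ whose product
has odd order. Then $Q$ is generated by $a=h_2h_1$ and $b=h_2h_3$.
\end{lemma}

\begin{proof}
Conjugation by $h_2$ inverts $a$ and $b$. Hence $\langle a,b\rangle$ is
normal in $Q=\langle a,b,h_2\rangle$, of index at most two. In the
quotient, $h_1$, $h_2$, $h_3$ and $h_1h_2h_3$ have the same image, and
this image is a generator. Its order is odd, so the quotient is trivial.
\end{proof}

\subsection{Truncated polyhedra}

A \emph{labelled triangulation} is a simplicial triangulation of $S^2$
with at least six vertices and an integer label $m\ge2$ on each edge.
A $3$-cycle is \emph{spherical} or \emph{hyperbolic} according as the
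reciprocal sum of its labels is greater or less than $1$. We use
Andreev's theorem in its dual form.

\begin{theorem}[Andreev, {\cite[Theorem~1.4 and Proposition~1.5]{RHD}}]
\label{thm:andreev}
Suppose that a labelled triangulation satisfies the following
conditions.
\begin{enumerate}[(i)]
\item Every triangle is spherical.
\item Every $3$-cycle which does not bound a triangle is hyperbolic.
\item Every $4$-cycle with all labels $2$ has two consecutive edges in
a common triangle.
\end{enumerate}
Then it is dual to a compact polyhedron in $\HH^3$ with dihedral angles
$\pi/m$. The polyhedron is unique up to an isometry respecting the
names of its faces.
\end{theorem}

\begin{lemma}\label{lem:truncate}
Let $T$ be a labelled triangulation satisfying \textup{(iii)}. Suppose
that every $3$-cycle bounds a triangle which is spherical or
hyperbolic, and that some triangle is hyperbolic. Subdivide each
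hyperbolic triangle by a new vertex, joined to its corners by edges of
label $2$. The result is dual to a compact Coxeter polyhedron $P$.

Let $W$ be generated by the reflections $r_A$ in those faces of $P$
which correspond to the vertices $A$ of $T$. Then $W$ is convex
cocompact, and the $W$-orbits of components of its domain of
discontinuity correspond bijectively to the hyperbolic triangles of
$T$. The orbit of the triangle $ABD$ contains a round disc whose
stabilizer is the triangle reflection group
$\langle r_A,r_B,r_D\rangle$.
\end{lemma}

\begin{proof}
The new triangles have two labels $2$, so they are spherical. Any two
edges at a new vertex lie in a common triangle. Hence the cycles
through a new vertex satisfy (ii) and (iii). The $3$-cycles which no
longer bound triangles are hyperbolic. A triangle of $T$ with two
labels $2$ is spherical and is not subdivided, so (iii) persists for
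the cycles of $T$. Theorem~\ref{thm:andreev} now gives $P$.

The faces dual to the new vertices are pairwise non-adjacent and
orthogonal to their neighbours. The union of the $W$-translates of $P$
is therefore a convex set bounded by disjoint planes, and $P$ is a
compact strict fundamental domain for it. Each boundary plane is tiled
by the translates of exactly one such face, under a conjugate of the
group generated by the three adjacent reflections. The open discs which
these planes cut off at infinity are the components of the domain of
discontinuity.
\end{proof}

\subsection{A chain of quadrilaterals}

For $q\ge1$, define $T_q$ as follows. Its vertices are $F,C,C'$ and
$A_i,B_i,D_i$ for $1\le i\le q$. Draw the cycles $Z_i=FA_iB_iD_i$ on
the sphere, nested and meeting only at $F$. Cone the inside of $Z_1$ to
$C$ and the outside of $Z_q$ to $C'$.

For $i<q$, write $A,B,D$ for $A_i,B_i,D_i$ and $A',B',D'$ for
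$A_{i+1},B_{i+1},D_{i+1}$. Orient consecutive cycles oppositely, so
that the region between $Z_i$ and $Z_{i+1}$ is the octagon
$FABDFA'B'D'$. Its diagonals $AD'$, $AB'$, $BB'$, $A'B$, $A'D$ divide
it into the six triangles
\begin{equation}\label{eq:six}
 FAD',\quad AB'D',\quad ABB',\qquad FA'D,\quad A'BD,\quad A'B'B.
\end{equation}
Give $FA_i$ the label $3$ and the other edges of $Z_i$ the label $2$.
Give all remaining edges the label $8$. The first and fourth triangles
in \eqref{eq:six} have type $(2,3,8)$, and the others have type
$(2,8,8)$. The eight triangles at $C$ and $C'$ have type $(2,8,8)$ or
$(3,8,8)$. All these types are hyperbolic.

\begin{lemma}\label{lem:cycles}
Every $3$-cycle of $T_q$ bounds a triangle.
\end{lemma}

\begin{proof}
The cycles $Z_i$ have no chords. A $3$-cycle through $C$ or $C'$
therefore bounds one of the cone triangles. Any other $3$-cycle has its
vertices in some $Z_i\cup Z_{i+1}$, so it contains an edge of one of
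these two cycles. The list \eqref{eq:six} is invariant under exchanging
primed and unprimed letters, so assume that the edge lies in $Z_i$. The
endpoints of $FA$, $AB$, $BD$, $DF$ have exactly one common neighbour
among $A',B',D'$, namely $D'$, $B'$, $A'$, $A'$ respectively. The four
resulting triangles occur in \eqref{eq:six}.
\end{proof}

For a polyhedron containing the cycle $Z_i$, let $Q_i$ be the
orientation-preserving subgroup of
$\langle r_F,r_{A_i},r_{B_i},r_{D_i}\rangle$. It is generated by the
involutions $r_{A_i}r_{B_i}$, $r_{B_i}r_{D_i}$ and $r_{D_i}r_F$, whose
product $r_{A_i}r_F$ has order three. By Lemma~\ref{lem:halfturn},
\begin{equation}\label{eq:ranktwo}
 Q_i\text{ is generated by two elements.}
\end{equation}

\begin{proposition}\label{prop:even}
For every $q\ge1$ there is a convex cocompact Kleinian group with
$2q+2$ generators, $K=6q+2$ and $e=q$.
\end{proposition}

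\begin{proof}
The edges of label $2$ in $T_q$ form a tree, so
Lemma~\ref{lem:truncate} applies. Let $W^+$ be the
orientation-preserving subgroup of $W$. It is generated by the elements
$r_Fr_A$, where $A$ ranges over the vertices of $T_q$. Hence it is
generated by $Q_1,\ldots,Q_q$, $r_Fr_C$ and $r_Fr_{C'}$, and so by
$2q+2$ elements.

The stabilizer in $W$ of each boundary disc contains a reflection, so
$W$ and $W^+$ have the same orbits of discs. Thus $K$ is the number of
triangles of $T_q$, which is $6(q-1)+8$. The orbifold $M$ is the double
of $P$ along the faces dual to the vertices of $T_q$. Its singular
edges are dual to the edges of $T_q$, and exactly $q$ of these have odd
label.
\end{proof}

For $q=1$, the triangulation is an octahedron and $P$ is a cube with
its eight corners cut off. The group has four generators and eight
boundary components.

\subsection{Closing the chain}

\begin{proposition}\label{prop:odd}
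For every $q\ge1$ there is a convex cocompact Kleinian group with
$2q+1$ generators, $K=6q$ and $e=q$.
\end{proposition}

\begin{proof}
Start with $T_2$, and lower the labels of the eight edges at $C$ and
$C'$ to $2$. The eight cone triangles become spherical, and the
hyperbolic triangles are the six in \eqref{eq:six}. The edges of label
$2$ form the cone from $C$ over the path $ABDF$, together with its
primed copy, and these two subgraphs meet only at $F$. The only
$4$-cycles with all labels $2$ are thus $CABD$, $CBDF$ and their primed
copies. Each satisfies (iii). Let $P$ and $W$ be given by
Lemma~\ref{lem:truncate}.

Exchanging primed and unprimed letters preserves the labelled
triangulation. It rotates the link $ACDA'C'D'$ of $F$ through three
steps, so it preserves orientation. By uniqueness in
Theorem~\ref{thm:andreev}, it is realized by an orientation-preserving
isometric involution $s$ of $P$. Put $G=W\rtimes\langle s\rangle$. The
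involution $s$ exchanges the six hyperbolic triangles in pairs. Hence
$G$ has three orbits of boundary discs, and each disc has the same
stabilizer in $G$ as in $W$.

Let $J=\langle x,y\mid x^2=y^2=1\rangle$. Define
$\varphi:G\to\{\pm1\}\times J$ by
\[
 \varphi(r_C)=(1,x),\qquad\varphi(s)=(1,y),\qquad
 \varphi(r_{C'})=(1,yxy),
\]
sending the other seven generating reflections to $(-1,1)$. The Coxeter
relations are preserved, because $C$ and $C'$ are not adjacent and all
edges at these vertices have label $2$. Conjugation by $s$ is also
respected. Thus $\varphi$ is an epimorphism. Put
\[
 t=s\,r_C\,r_F,\qquad
 \Lambda=\langle t^kQ_1t^{-k}:k\in\mathbb Z\rangle,\qquad
 \Gamma_q=\langle\Lambda,t^q\rangle.
\]
The group $\Gamma_q$ preserves orientation. It is generated by $t^q$
and the subgroups $t^kQ_1t^{-k}$ with $0\le k<q$. By
\eqref{eq:ranktwo}, it has $2q+1$ generators.

We claim that $\Lambda=\ker\varphi$. Certainly
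$\Lambda\subset\ker\varphi$. The reflection $r_F$ normalizes $Q_1$ and
commutes with $r_C$, $s$ and $t$. The reflection $r_C$ centralizes
$Q_1$ and inverts $t$. Hence $\Lambda$ is normal in
$G=\langle Q_1,r_F,r_C,t\rangle$. The quotient $G/\Lambda$ is generated
by the images of the involutions $r_F,r_C,s$, and the first of these is
central. There is therefore an epimorphism
$\{\pm1\}\times J\to G/\Lambda$ inverse to the map induced by
$\varphi$. This proves the claim.

The element $\varphi(t)=(-1,yx)$ generates an infinite cyclic subgroup
of index four, and is sent to itself or its inverse by every
conjugation. Thus $\Gamma_q=\varphi^{-1}\langle\varphi(t)^q\rangle$ is
normal in $G$, of index $4q$. In particular, it is convex cocompact and
has the same domain of discontinuity as $G$.

The stabilizer $\Delta$ of a boundary disc has image
$\{\pm1\}\times\{1\}$, which meets $\langle\varphi(t)\rangle$
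trivially. Hence $\Gamma_q\Delta$ has index $2q$ in $G$, and
$\Gamma_q\cap\Delta$ is the orientation-preserving subgroup of
$\Delta$. Each of the three $G$-orbits therefore splits into $2q$
orbits of $\Gamma_q$. The conformal boundary consists of $2q$ spheres
with cone points $(2,3,8)$ and $4q$ spheres with cone points $(2,8,8)$.

It remains to count the odd edges. A finite subgroup of $\Gamma_q$ lies
in $\Lambda\subset W$, so it is conjugate in $W$ into the stabilizer of
a point of $P$. Such a stabilizer is either generated by at most two
reflections, or is the direct product of a dihedral reflection group
with $\langle r_C\rangle$ or $\langle r_{C'}\rangle$. In each case it
meets $\ker\varphi$ in a cyclic group. The singular locus of
$\HH^3/\Gamma_q$ consequently has no vertices. Each odd edge joins two
of the $2q$ cone points of order three, and so $e=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(I)} and of the
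equality in Theorem~\ref{thm:parity}]
Use Proposition~\ref{prop:even} for $N=2q+2$ and
Proposition~\ref{prop:odd} for $N=2q+1$. In both cases
$K=2(N-1)+2e$. The inequality in Theorem~\ref{thm:parity} shows that
these groups cannot be generated by fewer than $N$ elements.
\end{proof}

\section{Changing the rotation angles}\label{sec:angles}

Surgery can only replace a weight by one of its divisors, so it does
nothing for an edge of odd prime weight except erase it. We now change
the action of the meridians in other ways. Let $E=\CC^2$ be the
standard representation of $\SL(\CC)$. A meridian of weight $n$ has a
lift with eigenvalues $\xi^{\pm1}$ on $E$, where $\xi=\exp(\pi i/n)$.

\subsection{Galois conjugation}

For a field automorphism $\sigma$ of $\CC$, let $E^\sigma$ be the
representation in which a matrix acts after $\sigma$ has been applied
to its entries. Put
\[
 U_1=E\otimes E^\sigma,\qquad U_3=\Sym^3E\otimes E^\sigma.
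\]
The matrix $-I$ acts trivially on both. They are therefore self-dual
representations of $\Gamma$, of dimensions $4$ and $8$.

\begin{lemma}\label{lem:galois}
The automorphism $\sigma$ can be chosen so that the charge of every
strand is given by the following table.
\[
\begin{array}{c|ccccc}
 \text{weight}&2&3&4&5&\ge6\\\hline
 U_1&2&2&0&0&0\\
 U_3&4&2&2&2&0
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\ell$ be twice the least common multiple of the weights, and let
$\ell_0$ be its largest divisor prime to $5$. Choose an integer $a$
with
\[
 a\equiv5\pmod{\ell_0},\qquad a\equiv8\pmod{25}.
\]
It is prime to $\ell$. Let $\sigma$ extend the automorphism of the
$\ell$-th cyclotomic field which raises each $\ell$-th root of unity to
the power $a$. A meridian of weight $n$ acts on $U_k$ with eigenvalues
$\xi^{j\pm a}$, where $j$ is odd and $|j|\le k$. Its charge is thus
twice the number of such $j$ with $j\equiv a\pmod{2n}$.

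Suppose that $5\nmid n$, so that $a\equiv5\pmod{2n}$. For
$j=1,-1,3,-3$ the congruence says that $2n$ divides $4,6,2,8$
respectively. The solutions are $j=1,-3$ for $n=2$, then $j=-1$ for
$n=3$, and $j=-3$ for $n=4$. There are none for larger $n$.

Suppose that $5\mid n$. Reduction modulo $5$ forces $j=3$, and the
choice of $a$ modulo $25$ then forces $25\nmid n$. Now $2n/5$ divides
$\ell_0$, and the congruence holds exactly when $2n/5$ divides $5-3$.
This means that $n=5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(II)}]
Corollary~\ref{cor:rank} applies to both representations. Call $S_j$
\emph{exceptional} if it is a sphere with cone points $(2,4,5)$ or
$(2,5,5)$. For $U_1$, an exceptional component has
$w(S_j^\circ)=4-2=2$. Hence there are at most $4(N-1)$ exceptional
components.

We claim that, for $U_3$, every other component has $w(S_j^\circ)\ge2$.
This number is even, so it suffices to prove that it is positive. Use
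the notation of \eqref{eq:hyperbolic}. A weight $n\ne5$ has charge at
most $8/n$. If $S_j$ has no cone point of order five, then
\[
 w(S_j^\circ)\ge8\Bigl(m-\sum\frac1{n_i}\Bigr)>0.
\]
If it has such a point, its total charge is at most
$2+4(k-1)\le4m+6$. Then $w(S_j^\circ)\ge4m-6$, which is positive for
$m\ge2$. For $m=1$, a total charge of at least $8$ requires three cone
points, of orders $(2,n,5)$ with $n\le5$. By \eqref{eq:hyperbolic} we
have $n=4$ or $5$, so $S_j$ is exceptional.

This proves the claim. There are therefore at most $8(N-1)$
non-exceptional components, and $K\le4(N-1)+8(N-1)$.
\end{proof}

\subsection{Lifting and reduction modulo two}

The representation $E$ would give a better bound, but $-I$ acts on it
nontrivially. This obstruction disappears if $\Gamma$ lifts, or in
characteristic two.

\begin{proof}[Proof of Theorem~\ref{thm:special}]
(a) A discrete subgroup of $\PSL(\CC)$ without involutions lifts to
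$\SL(\CC)$ \cite{Culler}. Take $V=E$. Every meridian lifts to a
nontrivial element of finite order, which has no nonzero fixed vector.
All charges vanish, so $w(S_j^\circ)\ge2$ for every $j$.
Corollary~\ref{cor:rank} gives $2K\le4(N-1)$.

(b) Choose a maximal ideal $\mathfrak m$ of $R$ containing $2$, and put
$\FF=R/\mathfrak m$. Reduction gives a homomorphism
$\Gamma\to\SL(\FF)$. Take $V=\FF^2$, which is self-dual by the
determinant pairing. Consider a strand of weight $n$, and let $\mu$ be
the image of its meridian.

Suppose that $n$ is not a power of two. Then $1-\xi^2$ is a unit or
divides an odd prime, so $\xi+\xi^{-1}=\xi^{-1}(1+\xi^2)$ lies in no
prime above $2$. Hence $\det(\mu-1)=\operatorname{tr}\mu\ne0$ in $\FF$,
and the strand is inactive. Suppose instead that $n$ is a power of two.
Then $\mu$ is unipotent and $\nu_\epsilon=(\mu-1)^{n-1}$. This vanishes
unless $n=2$ and $\mu\ne1$, in which case $\dim V^\mu=1$.

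Thus every charge is at most $1$, and only weight two can be charged.
By \eqref{eq:hyperbolic}, $S_j$ has fewer than $2m$ cone points of
order two, so $w(S_j^\circ)\ge1$. A vertex with group $A_4$, $S_4$ or
$A_5$ has type $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Its pair of pants
also has $w\ge1$. Corollary~\ref{cor:rank}, applied to these $K+v$
pieces, gives $K+v\le4(N-1)$.
\end{proof}

\section{The limits of the method}\label{sec:limits}

Let $K_{\max}(N)$ be the largest value of $K$ among non-elementary
Kleinian groups with $N$ generators. Theorem~\ref{thm:main} gives
\[
 3\le\liminf_{N\to\infty}\frac{K_{\max}(N)}N
 \le\limsup_{N\to\infty}\frac{K_{\max}(N)}N\le12.
\]
We have not closed this gap. Nor have we decided whether
\eqref{eq:classical} holds for $N=2$.

The constant in Theorem~\ref{thm:special}(b) cannot be lowered. The two
cocompact tetrahedral groups of \cite[Proposition~11.1]{MS} are
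generated by two elements and have integral traces. Their vertex groups
are $A_4,A_4,S_4,S_4$ and $A_4,A_4,A_5,A_5$, so they have
$K+v=4=4(N-1)$. The count in characteristic two gives the same
contribution to each of these vertices as to a boundary sphere with
cone points $(2,3,7)$. A proof that $K\le3(N-1)$, which would make
Proposition~\ref{prop:odd} optimal, would have to distinguish between
them.

\end{document}
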